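\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{Result}{Result}[section]
\newtheorem{Thm}  [Result]{Theorem}
\newtheorem{Prop} [Result]{Proposition}
\newtheorem{Lemma}[Result]{Lemma}
\newtheorem{Cor}  [Result]{Corollary}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\def\N{{\mathbb{N}}}
\def\R{{\mathbb{R}}}
\def\B{{\mathcal{B}}}
\let\eps\varepsilon
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A superprojective space with indecomposable predual]
{A superprojective Banach space with a hereditarily indecomposable predual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a hereditarily indecomposable Banach space whose dual is both
superprojective and subprojective. As a consequence, neither the dual nor a
predual of a superprojective space need be subprojective, which answers two
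questions of Gonz\'alez and Pello. We also show that hereditarily
indecomposable subspaces are the only obstruction to these two implications.
\end{abstract}

\maketitle

\section{Introduction}

Whitley \cite{whitley} introduced subprojectivity and superprojectivity as
dual notions: a reflexive Banach space has one of them exactly when its dual
has the other. Without reflexivity, a subprojective space can have a dual or a
predual that is not superprojective, as shown by~$c_0$ and by the predual
of~$\ell_1$ built in~\cite{argyros-haydon}. Gonz\'alez and Pello
\cite[Introduction]{GP-super} asked about the two remaining implications:
\begin{itemize}
\item[(A)] If $X$ is superprojective, must $X^*$ be subprojective?
\item[(B)] If $X^*$ is superprojective, must $X$ be subprojective?
\end{itemize}
Both questions are recorded as open in \cite{GGP} and in
\cite[Section~5]{GP-Jsums}. The non-reflexive examples studied in \cite{GGP}
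and~\cite{AGM}, which include Hagler's space and the James tree space, are
consistent with a positive answer.

Here we answer (A) and (B) in the negative with a single example. We construct
a hereditarily indecomposable space~$W$ with a shrinking basis whose dual
$E=W^*$ has the following two properties: every infinite-codimensional
subspace of~$E$ lies in the kernel of a projection onto a copy of~$\ell_2$,
and every infinite-dimensional subspace of~$E$ contains a copy of~$\ell_2$
complemented in~$E$ (Theorem~\ref{main}). So $E$ is superprojective and
subprojective, while its predual~$W$ and its dual~$E^*$ turn out to have
neither property. We also prove that (A) and (B) have a positive answer
precisely when the space in the conclusion has no hereditarily indecomposable
subspace (Theorem~\ref{obstruction}). The proof of this last fact shows that
any counterexample involves a space containing no copy of $c_0$ or~$\ell_1$
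and no infinite-dimensional reflexive subspace.

The first space of that kind was found by Gowers~\cite{gowers-tree}, and the
work closest to ours is that of Argyros, Arvanitakis and Tolias~\cite{AAT}.
They built a hereditarily indecomposable space~$X$ such that every
infinite-dimensional quotient of~$X^*$ has $\ell_2$ as a further quotient;
there $X^*$ is indecomposable, so none of these quotients splits. They also
built one whose dual is saturated with reflexive spaces with an unconditional
basis. We use several known devices: implicitly defined norms, averages and
exact pairs \cite{schlumprecht} \cite{GM}; coded special sequences \cite{MR}
\cite{GM}, which are infinite as in~\cite{gowers-tree} and consist of pairs as
in~\cite{AM}; and the way of adding over separated branches of Hagler's
space~\cite{hagler}. What is different here is that each branch of the coding
tree defines an operator onto~$\ell_2$ instead of a functional, in imitation
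of the $J$-sum of the spaces $\ell_2^n$ \cite{linden} \cite{bellenot}. The
tree is built at the same time as the norm, in such a way that vectors
of~$\ell_2$ can be lifted along every branch with an absolute constant.

All spaces are real, and subspaces are closed. A space~$X$ is
\emph{subprojective} when each of its infinite-dimensional subspaces has an
infinite-dimensional subspace that is complemented in~$X$, and
\emph{superprojective} when each of its infinite-codimensional subspaces lies
in a complemented one of infinite codimension. An infinite-dimensional space
is \emph{hereditarily indecomposable} if it does not contain the topological
direct sum of two infinite-dimensional subspaces. Such a space~$H$ is not
superprojective, and no space containing it is subprojective, as is seen by
considering a subspace of~$H$ of infinite dimension and codimension. We refer
to \cite{oikhberg-spinu} and~\cite{GP-super} for the general theory of the two
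classes, and to~\cite{LT} for standard facts about bases.

\section{Definitions and basic facts}

Let $\N_0=\N\cup\{0\}$. For $x\in c_{00}$ and $I\subseteq\N$, we write $Ix$
for the restriction of $x$ to~$I$, and inequalities such as $n<x$ or $I<x<J$
refer to the support of~$x$. Elements of~$c_{00}$ also act as functionals
on~$c_{00}$ in the usual way. A \emph{block sequence} is a sequence
in~$c_{00}$ whose terms are supported in successive finite intervals. A
sequence $(x_k)$ is \emph{$2$-dominated} if $e_k\mapsto x_k$ defines a bounded
operator on~$\ell_2$; in that case it is weakly null.

Put $C=10^6$, $m_0=n_0=8$ and, for $j\in\N$,
$$m_j=m_{j-1}^2,\qquad n_j=(2n_{j-1})^{\log_2m_j}\geq m_j^4.$$
Then $\sum_{j\geq s}1/m_j\leq2/m_s$ for every~$s$, and
$\sum_{j\geq0}1/m_j\leq1/4$.

A tree on~$\N_0$ is given by choosing a parent $t^-<t$ for each $t\in\N$. We
call the elements of~$\N_0$ \emph{nodes} and write $s\preceq t$ if $s$ is one
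of $t,t^-,t^{--},\ldots,0$. A \emph{branch} is an infinite maximal chain, and
$\B$ is the set of branches. For $\ell\in\N$, let $t[\ell]$ be the largest
$s\preceq t$ with $s<\ell$, define $b[\ell]$ similarly for $b\in\B$, and let
$$D_\ell(t)=\{\,j:t[\ell]\preceq j\preceq t\,\}.$$
A set $A$ of nodes is \emph{$\ell$-separated} if the nodes $t[\ell]$,
$t\in A$, are distinct. Then $\#A\leq\ell$, the sets $D_\ell(t)$, $t\in A$,
are disjoint, and $A$ is $\ell'$-separated for all $\ell'\geq\ell$. Fix a
sequence $(\kappa_d)$ in~$\N$ that takes each value infinitely often, and let
$\kappa(t)=\kappa_d$ if $t$ has exactly $d\geq1$ strict predecessors.

Given such a tree, functionals $w_t\in c_{00}$ supported in $(t^-,t)$ for
$t\in\N$, and a norm $\|\cdot\|$ on~$c_{00}$, define
\begin{align*}
|x|_j&=\frac1{m_j}\sup\Bigl\{\Bigl(\sum_{i=1}^{n_j}\|I_ix\|^2\Bigr)^{1/2}:
  j<I_1<\cdots<I_{n_j}\text{ intervals}\Bigr\},\\
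S_tx&=\sum_{0\ne u\preceq t}w_u(x)\,e_{\kappa(u)}\in\ell_2,\qquad
N_t(x)=\|S_tx\|_2+|x|_t.
\end{align*}
The norm that we want satisfies
\begin{equation}\label{norm}
\|x\|=\max\Bigl\{\|x\|_\infty,\ \sup\sum_{t\in A}N_t(Ix)\Bigr\},
\end{equation}
where the supremum is over all finite intervals $I\subset\N$ and all
$(\min I)$-separated sets~$A$. Any solution of~\eqref{norm} is bimonotone,
that is, $\|Jx\|\leq\|x\|$ for every interval~$J$, and hence also
$|Jx|_j\leq|x|_j$.

\begin{Def}
Let $s\in\N$ and $K>0$. We say that $w,x\in c_{00}$ form an
\emph{$(s,K)$-pair} $(w,x)$ if $s<w$, $s<x$ and
\begin{itemize}
\item[(a)] $w(x)=1$ and $|w(y)|\leq|y|_s$ for every $y\in c_{00}$;
\item[(b)] $\|x\|\leq K$, and $N_t(x)\leq K/m_{t[s]}$ whenever
$s\not\preceq t$.
\end{itemize}
\end{Def}

\begin{Prop}\label{existence}
There exist a tree on~$\N_0$, elements $w_t,h_t\in c_{00}$ supported in
$(t^-,t)$ for $t\in\N$, and a norm satisfying~\eqref{norm}, such that
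\begin{itemize}
\item[(i)] $w_t=h_t=0$ if $t^-=0$, and $(w_t,h_t)$ is a $(t^-,C)$-pair
otherwise;
\item[(ii)] every $(s,C)$-pair with rational coordinates is $(w_t,h_t)$ for
some~$t$ with $t^-=s$.
\end{itemize}
\end{Prop}

\begin{proof}
To each triple $(s,w,x)$, with $s\in\N$ and $w,x\in c_{00}$ rational and
supported after~$s$, assign injectively an integer code larger than $s$ and
than both supports. We identify $\R^n$ with $[e_1,\ldots,e_n]$.

Assume that $t^-$, $w_t$ and $h_t$ have been chosen for $t\leq n$, and let
$\eqref{norm}_n$ be equation~\eqref{norm} with $A$ restricted to subsets of
$[0,n]$. For $k\leq n$, its right-hand side defines a self-map of the set of
seminorms on~$\R^k$, which is complete for the metric
$d(\nu,\nu')=\sup_{x\ne0}|\nu(x)-\nu'(x)|/\|x\|_1$. Replacing $\nu$ by~$\nu'$
changes $|Ix|_t$ by at most $d(\nu,\nu')\|x\|_1/m_t$, so this map is a
contraction and $\eqref{norm}_n$ has exactly one solution on~$\R^k$. Let
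$\|\cdot\|^{(n)}$ be the solution on~$\R^n$.

Suppose that $n+1$ is the code of $(s,w,x)$ and that $(w,x)$ is an
$(s,C)$-pair \emph{at stage~$n$}, meaning that (a) and~(b) hold for the norm
$\|\cdot\|^{(n)}$, all $y\in\R^n$ and all $t\leq n$. Then put $(n+1)^-=s$,
$w_{n+1}=w$ and $h_{n+1}=x$. Otherwise put $(n+1)^-=0$ and
$w_{n+1}=h_{n+1}=0$. In both cases, for $y\in\R^n$ and computing with
$\|\cdot\|^{(n)}$,
\begin{equation}\label{parent}
N_{n+1}(y)\leq\|S_{(n+1)^-}y\|_2+|w_{n+1}(y)|\leq N_{(n+1)^-}(y).
\end{equation}
If $\ell\leq n$, an $\ell$-separated set remains so when $n+1$ is replaced by
its parent. Hence $\|\cdot\|^{(n)}$ solves $\eqref{norm}_{n+1}$ on~$\R^n$, so
it is the restriction of $\|\cdot\|^{(n+1)}$. Together these norms give a
solution of~\eqref{norm} on~$c_{00}$.

It remains to see that, for $w$ and $x$ supported in $(s,n]$, being a pair at
stage~$n$ is the same as being a pair. For~(a) this follows from
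bimonotonicity. For~(b), iterating \eqref{parent} gives
$N_t(x)\leq N_{t[n+1]}(x)$, and the chains ending at $t$ and at $t[n+1]$ agree
on $[0,s]$.
\end{proof}

Let $E$ be the completion of~$c_{00}$ for this norm, and let $W$ be the
closure of~$c_{00}$ in~$E^*$. By~\eqref{norm}, $N_t(x)\leq\|x\|$ for every~$t$
and, more generally,
\begin{equation}\label{separated}
\sum_{t\in A}N_t(x)\leq\|x\|\quad
\text{if $A$ is $\ell$-separated and $\supp x\subset[\ell,\infty)$.}
\end{equation}
If $p\leq n_j$, and $x_k\in E$ and $v_k\in W$ are supported in intervals
$j<I_1<\cdots<I_p$, then for all $y\in c_{00}$
\begin{equation}\label{regular}
\begin{aligned}
\Bigl\|\sum_{k\leq p}x_k\Bigr\|
  &\geq\frac1{m_j}\Bigl(\sum_{k\leq p}\|x_k\|^2\Bigr)^{1/2},\\
\Bigl|\sum_{k\leq p}v_k(y)\Bigr|
  &\leq m_j\Bigl(\sum_{k\leq p}\|v_k\|^2\Bigr)^{1/2}|y|_j.
\end{aligned}
\end{equation}
As $\sqrt{n_j}/m_j\to\infty$, the bimonotone basis $(e_n)$ of~$E$ is boundedly
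complete. So $W$ has a shrinking basis and $W^*=E$
\cite[Proposition~1.b.4]{LT}. The distance from $f\in E^*$ to~$W$ is the limit
as $\ell\to\infty$ of the norm of $f$ on $[e_n:n\geq\ell]$.

For $b\in\B$, the formula $S_bx=\lim_{t\in b}S_tx$ defines an operator
$S_b\colon E\to\ell_2$ with $\|S_b\|\leq1$; if $x\in c_{00}$, then
$S_bx=S_tx$ for all $t\in b$ beyond the support of~$x$. Let $b^\circ$ be $b$
without its first two nodes. Then $S_bh_t=e_{\kappa(t)}$ for $t\in b^\circ$,
and $\kappa$ takes each value infinitely often on~$b^\circ$.

\begin{Lemma}\label{rational}
Let $(w,x)$ be an $(s,C/2)$-pair and let $\eps>0$. Then there is a node~$t$
with $t^-=s$, $\|w_t-w\|<\eps$ and $\|h_t-x\|<\eps$.
\end{Lemma}

\begin{proof}
Let $w$ and $x$ be supported in $J=(s,n]$. The functionals supported in~$J$
and dominated by $|\cdot|_s$ form a convex body, so there is a rational
one~$w'$ as close to~$w$ as we wish. There is then a rational $x'$ supported
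in~$J$ and close to~$x$ with $w'(x')=1$. Since $N_t(x-x')\leq\|x-x'\|$ and
$m_{t[s]}\leq m_s$, we have that $(w',x')$ is an $(s,C)$-pair if
$\|x-x'\|\leq C/(2m_s)$. Now apply Proposition~\ref{existence}(ii).
\end{proof}

\section{Estimates for block sequences}\label{estimates}

Suppose that we are given positive integers $s_1<s_2<\cdots$, vectors $x_k$
supported in $(s_k,s_{k+1})$, and numbers $\gamma_j\geq0$ such that
$|x_k|_j\leq\gamma_j$ whenever $j<s_k$. We call $[s_k,s_{k+1})$ the $k$-th
\emph{window}, and we let $V(t)$ be the set of all~$k$ whose window contains
some $u\preceq t$. For $a\in c_{00}$ and $F\subseteq\N$, write
$x(a)=\sum_ka_kx_k$, $x_F(a)=x(Fa)$ and
$$R_j(a)=\Bigl|\sum_{k:\,s_k>j}a_kx_k\Bigr|_j,\qquad
\Omega(a)=\sup\sum_{t\in A}N_t\bigl(x_{F\cap V(t)}(a)\bigr),$$
where the supremum is over all $\ell\in\N$, all $\ell$-separated sets~$A$ and
all intervals~$F$ with $s_k\geq\ell$ for every $k\in F$.

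\begin{Lemma}\label{basic}
Let $a\in c_{00}$.
\begin{itemize}
\item[(i)] If $s_k\geq\ell$ for every $k\in\supp a$, then, for every node~$t$,
$$N_t(x(a))\leq N_t\bigl(x_{V(t)}(a)\bigr)+\sum_{j\in D_\ell(t)}R_j(a).$$
\item[(ii)] $\|x(a)\|\leq2\max_k\|a_kx_k\|+\Omega(a)+\sum_jR_j(a)$.
\item[(iii)] For every~$j$ there are disjoint intervals $F_1,\ldots,F_{n_j}$
and a set~$G$ with $\#G\leq2n_j$ such that
$$m_jR_j(a)\leq\Bigl(\sum_i\|x_{F_i}(a)\|^2\Bigr)^{1/2}
  +2m_j\gamma_j\|Ga\|_2.$$
\end{itemize}
\end{Lemma}

\begin{proof}
(i) For $j\in D_\ell(t)$, let $j^+$ be the node following~$j$ in the chain
ending at~$t$, with $t^+=\infty$, and let $F_j$ be the interval of all~$k$
with $j<s_k$ and $s_{k+1}\leq j^+$. These intervals partition
$\supp a\setminus V(t)$. As $y=x_{F_j}(a)$ is supported in $(j,j^+)$, the
value $N_t(y)$ is $|w_{j^+}(y)|$ if $j\ne t$ and $|y|_t$ if $j=t$. In both
cases $N_t(y)\leq|y|_j\leq R_j(a)$.

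(ii) Take $I$ and $A$ as in~\eqref{norm}, let $\ell=\min I$ and let $F$ be the
set of all~$k$ whose window is contained in~$I$. Then $Ix(a)-x_F(a)$ is a sum
of at most two vectors $a_kIx_k$, each of which contributes at most
$\|a_kx_k\|$. Apply~(i) to~$Fa$ and add over $t\in A$, using that the sets
$D_\ell(t)$ are disjoint and $R_j(Fa)\leq R_j(a)$.

(iii) Choose intervals $I_i$ at which the supremum defining $R_j(a)$ is
attained. Among the indices~$k$ with $s_k>j$, let $F_i$ consist of those whose
window is contained in~$I_i$, and $G$ of those whose window meets some~$I_i$
without being contained in it. Each $I_i$ meets at most two windows from~$G$,
so $\#G\leq2n_j$ and
$$\sum_i\|I_ix_G(a)\|^2\leq2\sum_{k\in G}a_k^2\sum_i\|I_ix_k\|^2
  \leq2m_j^2\gamma_j^2\|Ga\|_2^2.$$
Minkowski's inequality finishes the proof.
\end{proof}

\begin{Prop}\label{upper}
Let $\nu$ be a norm on~$c_{00}$ such that $\sum_i\nu(F_ia)^2\leq\nu(a)^2$ for
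disjoint intervals~$F_i$, and assume that, for every $a\in c_{00}$,
$$2\max_k\|a_kx_k\|+\Omega(a)+2\|a\|_2\sum_j\gamma_j\leq\nu(a).$$
Then $\|x(a)\|\leq2\nu(a)$ and $m_jR_j(a)\leq2\nu(a)+2m_j\gamma_j\|a\|_2$.
\end{Prop}

\begin{proof}
Let $\lambda$ be the least constant with $\|x(a)\|\leq\lambda\nu(a)$
on~$\R^n$. Lemma~\ref{basic}(iii) gives
$m_jR_j(a)\leq\lambda\nu(a)+2m_j\gamma_j\|a\|_2$ on~$\R^n$, so
$\lambda\leq1+\lambda/4$ by Lemma~\ref{basic}(ii). Hence $\lambda\leq2$ for
every~$n$.
\end{proof}

For $s<\ell$, let $\mu_{s,\ell}(x)=\sup\{N_t(x):t[\ell]=s\}$; note that
$t[s+1]=s$ means $s\preceq t$. A block sequence $(x_k)$ in the unit ball~$B_E$
is \emph{stable} if all the limits
$$\mu(s,\ell)=\lim_k\mu_{s,\ell}(x_k),\qquad c_j=\lim_k|x_k|_j$$
exist, which can always be achieved by passing to a subsequence. In that case
we write $\mu(s)=\mu(s,s+1)$ and $\mu(b)=\inf_{s\in b}\mu(s)$ for $b\in\B$.

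\begin{Lemma}\label{stable}
Let $(x_k)$ be a stable sequence. Then
\begin{itemize}
\item[(i)] $\sum_{s<\ell}\mu(s,\ell)\leq1$ for every~$\ell$, and
$\sum_jc_j\leq1$;
\item[(ii)] $\limsup_k\|S_bx_k\|_2\leq\mu(b)$ for every $b\in\B$, and
$\sum_{b\in\B}\mu(b)\leq1$;
\item[(iii)] given $\eps>0$, all but finitely many of the nodes~$s$ with
$\mu(s)\geq\eps$ lie on a branch~$b$ with $\mu(b)\geq\eps$.
\end{itemize}
\end{Lemma}

\begin{proof}
Part~(i) follows from~\eqref{separated}, as $\{0,\ldots,\ell-1\}$ is
$\ell$-separated. It also follows from~\eqref{separated} that
$\sum_i\mu(u_i)\leq1$ for pairwise incomparable nodes $u_1,\ldots,u_r$, since
any choice of $t_i\succeq u_i$ is $\ell$-separated for $\ell>\max_iu_i$. This
and the definition of~$\mu$ give~(ii). Finally, $\{s:\mu(s)\geq\eps\}$ is
closed under predecessors and has at most $1/\eps$ pairwise incomparable
elements, so it has at most $1/\eps$ maximal chains. Each of them is either
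finite or a branch with $\mu(b)\geq\eps$.
\end{proof}

\begin{Def}
A bounded block sequence $(x_k)$ in~$E$ is \emph{branch-null} if
$\|S_bx_k\|_2\to0$ for every $b\in\B$. A block sequence is \emph{$K$-flat} if
$k<x_k$ and $m_k|x_k|_k\leq K$ for every~$k$.
\end{Def}

We have $\|x\|\leq m_j|x|_j\leq m_k|x|_k$ whenever $j\leq k<x$. So a $K$-flat
sequence is bounded by~$K$, its subsequences are $K$-flat, and
$\limsup_k|x_k|_j\leq K/m_j$.

The next result plays the role of the subsequence theorems of Hagler
\cite{hagler} and of Amemiya and Ito~\cite{AI} for the classical tree spaces.

\begin{Prop}\label{null}
Every branch-null sequence in~$B_E$ has a stable subsequence $(x_k)$ for which
$(s_k)$ can be chosen so that $\gamma_j=c_j+1/m_j$ is admissible and
$$\Omega(a)\leq4\|a\|_\infty,\qquad\|x(a)\|\leq18\|a\|_2
  \qquad(a\in c_{00}).$$
\end{Prop}

\begin{proof}
Assume that the sequence is stable and let $s_1=1$. Given $s_k$, put
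$\eps_k=2^{-k}/s_k$ and choose the next term $x_k>s_k$ so that
\begin{itemize}
\item[(1)] $\mu_{s,\ell}(x_k)\leq\mu(s,\ell)+\eps_k$ for $s<\ell\leq s_k$, and
$|x_k|_j\leq c_j+1/m_j$ for $j<s_k$;
\item[(2)] $\|S_bx_k\|_2\leq\eps_k$ for the finitely many $b\in\B$ with
$\mu(b)\geq\eps_k$.
\end{itemize}
Then, by Lemma~\ref{stable}(iii), choose $s_{k+1}>x_k$ larger than $s_k$ so
that
\begin{itemize}
\item[(3)] each $u\geq s_{k+1}$ with $\mu(u)\geq\eps_k$ lies on a branch~$b$
with $\mu(b)\geq\eps_k$.
\end{itemize}

Take $\ell$, $A$ and $F$ as in the definition of~$\Omega$. Fix $t\in A$ and
let $k_1<k_2<\cdots$ be the indices $k\in F\cap V(t)$ with
$N_t(x_k)>\eps_k$. By~(1), $N_t(x_{k_i})\leq\mu(t[\ell],\ell)+\eps_{k_i}$,
which we use for $i=1,2$.

If $k_{i+2}$ exists, pick $u\preceq t$ in the window of~$k_{i+1}$. Then
$x_{k_i}<u$, so $N_t(x_{k_i})=\|S_ux_{k_i}\|_2$. If we had
$\mu(u)\geq\eps_{k_i}$, then (3) and~(2) would give
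$N_t(x_{k_i})\leq\eps_{k_i}$. So $\mu(u)<\eps_{k_i}$ and, as $u<s_{k_{i+2}}$,
(1) yields
$$N_t(x_{k_{i+2}})\leq\mu_{u,u+1}(x_{k_{i+2}})\leq\eps_{k_i}+\eps_{k_{i+2}}.$$
Altogether,
$$\sum_{k\in F\cap V(t)}N_t(x_k)\leq2\mu(t[\ell],\ell)+2\sum_{k\in F}\eps_k.$$
Since $\#A\leq\ell\leq s_k$ for $k\in F$, adding over $t\in A$ gives at
most~$4$, so $\Omega(a)\leq4\|a\|_\infty$. As $\sum_j\gamma_j\leq5/4$,
Proposition~\ref{upper} applies with $\nu=9\|\cdot\|_2$.
\end{proof}

\begin{Cor}\label{average}
Let $(x_k)$ be a branch-null sequence in~$B_E$, let $j\in\N$ and let
$p=8m_j^2n_j$. Then there are sets~$G$ with $\#G=p$ and $\min G$ arbitrarily
large such that $x=p^{-1/2}\sum_{k\in G}x_k$ satisfies $m_j|x|_j\leq19$.
\end{Cor}

\begin{proof}
Pass to the subsequence in Proposition~\ref{null} and take any $G$ of size~$p$
with $s_k>j$ on~$G$. Lemma~\ref{basic}(iii), used with $\gamma_j=1$, gives
$m_j|x|_j\leq18+2m_j(2n_j/p)^{1/2}=19$.
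\end{proof}

We say that $(v_k)$ in~$W$ and $(x_k)$ in~$E$ are \emph{matched} if
$\|v_k\|\leq1$, $v_k(x_k)=1$, and there are successive finite intervals $I_k$
such that both $v_k$ and $x_k$ are supported in~$I_k$.

\begin{Prop}\label{pairs}
Let $(v_k)$ and $(x_k)$ be matched, with $(x_k)$ branch-null and $K$-flat.
Then, for every $s\in\N$, there is an $(s,480K)$-pair $(w,x)$ with $w$ in the
linear span of $(v_k)$ and $x$ in that of $(x_k)$.
\end{Prop}

\begin{proof}
Apply Proposition~\ref{null} to $(x_k/K)$ and use the notation of this section
for the resulting subsequence. Flatness gives $m_j\gamma_j\leq2$, so
$m_jR_j(a)\leq22\|a\|_2$ for all~$j$ by Lemma~\ref{basic}(iii).

Let $\delta=1/\log_2(2n_{s-1})\leq1/4$, so that $(2n_j)^\delta\leq2$ for $j<s$
and $n_s^\delta=m_s$. Define $r$ by $1/r=1/2-\delta$, put
$\nu(a)=\|a\|_r+\|a\|_2/m_s$, and let $\lambda\leq18m_s$ be the least constant
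such that $\|x(a)\|\leq\lambda\nu(a)$ for all~$a$. For $j<s$, H\"older's
inequality shows that the sets in Lemma~\ref{basic}(iii) satisfy
$(\sum_i\nu(F_ia)^2)^{1/2}\leq2\nu(a)$ and $\|Ga\|_2\leq2\nu(a)$. Hence
$$m_jR_j(a)\leq(2\lambda+8)\nu(a)\qquad(j<s).$$
Also $\sum_{j\geq s}R_j(a)\leq44\|a\|_2/m_s\leq44\nu(a)$. By
Lemma~\ref{basic}(ii), $\lambda\leq2+4+(2\lambda+8)/4+44$, so
$\lambda\leq104$.

Take an interval $G$ with $\#G=n_s$ such that $s_k>s$ and $v_k>s$ for
$k\in G$, and let $a=m_sn_s^{-1/2}\chi_G$. Then $\|a\|_r=1$, $\|a\|_2=m_s$ and
$\|a\|_\infty\leq1/m_s$. So $\|x(a)\|\leq208$ and
$$R_j(a)\leq\frac{432}{m_j}\quad(j<s),\qquad
\sum_{j>s}R_j(a)\leq\frac{44}{m_s},\qquad\Omega(a)\leq\frac4{m_s}.$$
If $s\not\preceq t$, then $D_s(t)$ consists of $t[s]$ and of nodes larger
than~$s$, so Lemma~\ref{basic}(i) gives $N_t(x(a))\leq480/m_{t[s]}$. Thus
$x=Kx(a)$ satisfies condition~(b) with constant $480K$, and
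$w=m_s^{-1}n_s^{-1/2}\sum_{k\in G}v_k$ satisfies~(a) by~\eqref{regular}.
\end{proof}

\section{Lifting along branches}

Fix a branch $b=\{0<s_1<s_2<\cdots\}$. The vectors $x_k=h_{s_{k+1}}$ are
supported in $(s_k,s_{k+1})$, and condition~(b) with $t=j$ shows that we can
take $\gamma_j=C/m_j$ in Section~\ref{estimates}. Define
$$\nu_b(a)=\Bigl(\sum_i\Bigl(\sum_{k:\,\kappa(s_{k+1})=i}|a_k|\Bigr)^2
  \Bigr)^{1/2}\geq\|a\|_2.$$

\begin{Prop}\label{branch}
With this notation, for every $a\in c_{00}$,
$$\|x(a)\|\leq2\nu_b(a)+10C\|a\|_2,\qquad
m_jR_j(a)\leq2\nu_b(a)+12C\|a\|_2.$$
If $s_k\geq\ell$ for every $k\in\supp a$, and $t[\ell]\ne b[\ell]$, then
$$N_t(x(a))\leq\frac2{m_{t[\ell]}}\bigl(2\nu_b(a)+13C\|a\|_2\bigr).$$
\end{Prop}

\begin{proof}
Take $\ell$, $A$ and $F$ as in the definition of~$\Omega$, and let $t\in A$.
If $k\in F\cap V(t)$ and $s_k\not\preceq t$, then
$N_t(x_k)\leq C/m_{t[s_k]}$. The nodes $t[s_k]$ belong to $D_\ell(t)$ and are
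distinct for distinct $k\in V(t)$, so these indices contribute at most
\begin{equation}\label{off}
C\|a\|_\infty\sum_{j\in D_\ell(t)}1/m_j
\end{equation}
to $N_t(x_{F\cap V(t)}(a))$. The sum of these quantities over $t\in A$ is at
most $C\|a\|_\infty/4$.

An index $k\in F$ with $s_k\preceq t$ can exist only if $t[\ell]=b[\ell]$,
hence for only one $t\in A$. All such indices but one satisfy
$s_{k+1}\preceq t$, and then $S_tx_k=e_{\kappa(s_{k+1})}$ and $|x_k|_t=0$. So
they contribute at most $\nu_b(a)+C\|a\|_\infty$.

Thus $\Omega(a)\leq\nu_b(a)+2C\|a\|_\infty$, and Proposition~\ref{upper}
applies with $\nu=\nu_b+5C\|\cdot\|_2$. The last assertion follows from
Lemma~\ref{basic}(i) and~\eqref{off}.
\end{proof}

\begin{Def}
Let $\xi\in c_{00}$ and $\ell\in\N$. For each $i\in\supp\xi$, choose $(12C)^2$
indices~$k$ with $s_k\geq\ell$ and $\kappa(s_{k+1})=i$, and put
$a_k=\xi_i/(12C)^2$ for them; let $a_k=0$ for all other~$k$. We call $z=x(a)$
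a \emph{$b$-lift of~$\xi$ beyond~$\ell$}.
\end{Def}

Here $\nu_b(a)=\|\xi\|_2$ and $\|a\|_2=\|\xi\|_2/(12C)$, so
Proposition~\ref{branch} gives the following. It is essential that the
constants no longer involve~$C$: they will be used to produce new pairs, whose
constant has to stay below~$C$.

\begin{Cor}\label{lift}
Let $z$ be a $b$-lift of~$\xi$ beyond~$\ell$. Then $\ell<z$, $S_bz=\xi$,
$\|z\|\leq3\|\xi\|_2$ and $m_j|z|_j\leq3\|\xi\|_2$ for $j<\ell$. Moreover,
$\|S_{b'}z\|_2\leq7\|\xi\|_2/m_{b'[\ell]}$ for every branch~$b'$ with
$b'[\ell]\ne b[\ell]$.
\end{Cor}

Lifts allow us to cancel the action of all the branches at once.

\begin{Prop}\label{cancel}
Let $(x_k)$ be a sequence in~$B_E$ supported in successive finite
intervals~$I_k$. After passing to a subsequence, there is a $3$-flat sequence
$(z_k)$ with $I_k<z_k<I_{k+1}$ such that $(x_k-z_k)$ is branch-null. If
$(S_bx_k)$ is weakly null for every $b\in\B$, then $(z_k)$ can also be taken
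$2$-dominated.
\end{Prop}

\begin{proof}
Assume that $(x_k)$ is stable, and let $b_1,b_2,\ldots$ be the branches with
$\mu(b)>0$; there are countably many, possibly finitely many or none. At
step~$k$, choose the next term~$x_k$ so far out that $z_{k-1}<I_k$ and,
writing $\xi_{k,i}=S_{b_i}x_k\in c_{00}$ for $i\leq k$,
\begin{itemize}
\item[(1)] the nodes $b_i[\min I_k]$, $i\leq k$, are distinct, so that
$\sum_{i\leq k}\|\xi_{k,i}\|_2\leq1$ by~\eqref{separated};
\item[(2)] $\|\xi_{k,i}\|_2\leq\mu(b_i)+2^{-i}$;
\item[(3)] in the weakly null case, the restriction of $\xi_{k,i}$ to
$\bigcup_{i\leq k'<k}\supp\xi_{k',i}$ has norm at most $2^{-k-i}$.
\end{itemize}
Let $\ell_k=1+\max I_k>k$, let $z_{k,i}$ be a $b_i$-lift of $\xi_{k,i}$
beyond~$\ell_k$, and let $z_k=\sum_{i\leq k}z_{k,i}$. Then $(z_k)$ is $3$-flat
by~(1) and Corollary~\ref{lift}.

Fix $b\in\B$. The indices~$i$ with $b_i[\ell_k]\ne b[\ell_k]$ contribute at
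most $7/m_{b[\ell_k]}$ to $\|S_bz_k\|_2$, which tends to~$0$, and there is at
most one other index. If $b=b_i$, that index is~$i$ for all $k\geq i$, and
$S_bz_{k,i}=S_bx_k$. If $\mu(b)=0$, then $S_bx_k\to0$. Moreover, given
$s\in b$, the remaining index satisfies $s\in b_i$ as soon as $\ell_k>s$, so
$$\|S_bz_{k,i}\|_2\leq3\|S_{b_i}x_k\|_2\leq3\mu_{s,s+1}(x_k)
  \longrightarrow3\mu(s),$$
and $\mu(s)$ can be made arbitrarily small. In both cases
$S_b(x_k-z_k)\to0$.

In the weakly null case, let $a\in c_{00}$. The vector
$\sum_{k\geq i}a_kz_{k,i}$ is a combination of the $h_t$, $t\in b_i^\circ$,
whose coefficients have $\nu_{b_i}$-norm at most
$$\Bigl\|\sum_{k\geq i}|a_k|\,|\xi_{k,i}|\Bigr\|_2
  \leq\bigl(\mu(b_i)+2\cdot2^{-i}\bigr)\|a\|_2$$
by (2) and~(3). Applying Proposition~\ref{branch} and adding over~$i$, we get
$\|\sum_ka_kz_k\|\leq36C\|a\|_2$.
\end{proof}

\begin{Thm}\label{structure}
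\begin{itemize}
\item[(i)] If a bounded sequence $(x_k)$ in~$E$ tends to~$0$ coordinatewise
and $(S_bx_k)$ is weakly null for every $b\in\B$, then it has a $2$-dominated
subsequence.
\item[(ii)] Every bounded sequence in~$E$ has a subsequence $(x_k)$ such that
$(x_{2k}-x_{2k-1})$ is $2$-dominated. So $E$ contains no copy of~$\ell_1$, and
$E^*$ contains no copy of~$c_0$.
\item[(iii)] $E^*/W$ is isomorphic to $c_0(\B,\ell_2)$.
\end{itemize}
\end{Thm}

The density argument in~(iii) is the one used for the James tree space
in~\cite{AGM}.

\begin{proof}
(i) Up to a subsequence, a summable perturbation and a scalar, $(x_k)$ is a
block sequence in~$B_E$. Write $x_k=(x_k-z_k)+z_k$ as in
Proposition~\ref{cancel} and apply Proposition~\ref{null} to the first
summand.

(ii) After subtracting the limit of a weak$^*$ convergent subsequence, we can
assume in the same way that $(x_k)$ is a stable block sequence. By
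Lemma~\ref{stable}(ii), $S_bx_k\to0$ for all but countably many~$b$. So, for a
diagonal subsequence, $(S_bx_k)$ converges weakly for every~$b$, and (i)
applies to the differences. The statement about~$c_0$ follows because a space
whose dual contains~$c_0$ contains~$\ell_1$ \cite[Proposition~2.e.8]{LT}.

(iii) Let $f=\sum_{i=1}^nS_{b_i}^*\xi_i$, with distinct branches~$b_i$ and
$\xi_i\in\ell_2$. By~\eqref{separated}, $\dist(f,W)\leq\max_i\|\xi_i\|_2$. If
$\xi\in c_{00}$ is a unit vector of~$\ell_2$ and $z_\ell$ is a $b_i$-lift
of~$\xi$ beyond~$\ell$, then $\|z_\ell\|\leq3$ and
$f(z_\ell)\to\langle\xi_i,\xi\rangle$ by Corollary~\ref{lift}. Hence
$\dist(f,W)\geq\max_i\|\xi_i\|_2/3$.

It remains to show that these functionals and~$W$ span a dense subspace
of~$E^*$. Let $x^{**}\in E^{**}$ vanish on all of them. As $E$ is separable
and does not contain~$\ell_1$, the theorem of Odell and Rosenthal~\cite{OR}
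shows that $x^{**}$ is the weak$^*$ limit of a sequence in~$E$. That sequence
satisfies the hypotheses of~(i), so it has a weakly null subsequence and
$x^{**}=0$.
\end{proof}

\begin{Cor}\label{split}
Let $U\colon E\to\ell_2$ be an operator and let $Z$ be a subspace of~$E$ such
that $U|_Z$ is not compact. Then there is a projection~$P$ on~$E$ whose range
is a copy of~$\ell_2$ contained in~$Z$ and such that
$\ker U\subseteq\ker P$.
\end{Cor}

\begin{proof}
Take a bounded sequence in~$Z$ whose image under~$U$ is uniformly separated.
Theorem~\ref{structure}(ii) gives an operator $T\colon\ell_2\to Z$ such that
$UT$ is not compact. Then there are operators $A$ and $B$ on~$\ell_2$ such
that $AUTB$ is the identity, and we can take $P=TBAU$.
\end{proof}

\section{Subspaces of $W$, $E$ and~$E^*$}

We start with the usual blocking argument of James, in the form needed here.

\begin{Lemma}\label{blocking}
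Let $p\geq2$ be an integer.
\begin{itemize}
\item[(i)] Every normalised block sequence in~$W$ has a normalised block
sequence $(v_k)$ with $\|\sum_{k\in G}v_k\|\leq2\sqrt p$ whenever $\#G=p$.
\item[(ii)] Every normalised weakly null block sequence in~$E$ has a
normalised weakly null block sequence $(x_k)$ with
$\|\sum_{k\in G}x_k\|\geq\sqrt p/2$ whenever $\#G=p$.
\end{itemize}
\end{Lemma}

\begin{proof}
Take $j$ with $p^2\leq2n_{j-1}$ and let $d=1+\log_2m_j$, so that
$p^d\leq n_j$. Suppose that (i) fails for $(y_k)$. By Ramsey's theorem, every
normalised block sequence of $(y_k)$ has a subsequence in which all sums of
$p$~terms have norm greater than $2\sqrt p$. Normalising consecutive sums of
$p$~terms and repeating the process $d$~times, we get a norm-one vector
$\sum_{k\in G}a_ky_k$ supported after~$j$, with $\#G=p^d$ and
$0<a_k\leq(2\sqrt p)^{-d}$. Then \eqref{regular} gives
$1\leq m_j2^{-d}=1/2$, which is absurd.

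For~(ii), the same process preserves weakly null sequences, since the sums
have norm at least~$1$ by bimonotonicity. It yields
$a_k\geq(2/\sqrt p)^d$, so $1\geq2^d/m_j=2$ by~\eqref{regular}.
\end{proof}

Let $q\colon E^*\to E^*/W$ be the quotient map.

\begin{Prop}\label{dense}
Let $L$ be an infinite-dimensional subspace of~$E^*$ such that $q|_L$ is
strictly singular. Then, for every $s\in\N$ and $\eps>0$, there is a node~$t$
with $t^-=s$ and $\dist(w_t,L)<\eps$.
\end{Prop}

\begin{proof}
For every~$n$, there are norm-one elements of~$L$ that vanish on
$e_1,\ldots,e_n$ and are arbitrarily close to~$W$. So there is a normalised
block sequence $(y_k)$ in~$W$ with $\sum_k\dist(y_k,L)<\eps/2$. Let $Y$ be its
linear span. By bimonotonicity, $\dist(w,L)<\eps/2$ for every $w\in Y$ with
$\|w\|\leq1$. By Lemma~\ref{rational}, it is therefore enough to find an
$(s,C/2)$-pair $(w,x)$ with $w\in Y$.

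Note that, if $(v_k)$ and $(x_k)$ are matched and $\|x_k\|\leq K$, then
Proposition~\ref{cancel} lets us pass to a subsequence and subtract a
$3K$-flat sequence from $(x_k)$ so as to make it branch-null, and the two
sequences are still matched. We will make this correction twice.

Fix $j\in\N$, let $p=8m_j^2n_j$ and take $(v_k)$ in~$Y$ as in
Lemma~\ref{blocking}(i). By bimonotonicity, it is matched with a normalised
sequence $(x_k)$. After the correction, $(x_k)$ is branch-null and
$\|x_k\|\leq4$. Corollary~\ref{average} provides sets~$G$, arbitrarily far
out, such that
$$v=\frac1{2\sqrt p}\sum_{k\in G}v_k\in Y,\qquad
x=\frac2{\sqrt p}\sum_{k\in G}x_k$$
satisfy $\|v\|\leq1$, $v(x)=1$ and $m_j|x|_j\leq152$.

Doing this for $j=1,2,\ldots$, we obtain a sequence in~$Y$ matched with a
$152$-flat sequence in~$E$. After a second correction, the latter is
branch-null and $608$-flat. As $480\cdot608<C/2$, Proposition~\ref{pairs}
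gives the required pair.
\end{proof}

As $1^-=0$, we can start at the node~$1$ and apply Proposition~\ref{dense}
repeatedly to build branches, with a free choice of $L$ and~$\eps$ at each
step.

\begin{Thm}\label{main}
\begin{itemize}
\item[(i)] $W$ is hereditarily indecomposable and has no infinite-dimensional
reflexive subspace.
\item[(ii)] Every infinite-codimensional subspace of $E=W^*$ is contained in
the kernel of a projection on~$E$ whose range is isomorphic to~$\ell_2$.
\item[(iii)] Every infinite-dimensional subspace of~$E$ contains a copy
of~$\ell_2$ complemented in~$E$.
\end{itemize}
\end{Thm}

\begin{proof}
(i) Let $Y_0$ and $Y_1$ be infinite-dimensional subspaces of~$W$. By
Proposition~\ref{dense}, there is a branch~$b$ with the following property: if
$t_1<t_2<\cdots$ are the nodes $t\in b^\circ$ with $\kappa(t)=1$, then there
are $f_{2i}\in Y_0$ and $f_{2i-1}\in Y_1$ with
$\sum_i\|f_i-w_{t_i}\|<\infty$. Since $\sum_{i\leq n}w_{t_i}=S_{t_n}^*e_1$,
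the partial sums of $\sum_if_i$ are bounded and converge weak$^*$ to an
element of $S_b^*e_1+W$. This limit is not in~$W$, by the estimate in the
proof of Theorem~\ref{structure}(iii). Taking $Y_0=Y_1$, we see that $Y_0$ is
not reflexive.

If $Y_0$ and $Y_1$ formed a topological direct sum, then the partial sums of
$\sum_if_{2i}$ would be bounded, and so would those of $\sum_iw_{t_{2i}}$. The
weak$^*$ sum $f\in E^*$ of the last series would satisfy $f(y_i)=1$ for
every~$i$, where $y_i=h_{t_{2i}}-h_{t_{2i-1}}$. But $S_by_i=0$ and, for
$b'\ne b$, condition~(b) gives $\|S_{b'}h_t\|_2\leq C/m_{b'[t^-]}$ for all
large $t\in b$. So $(y_i)$ is branch-null and has a weakly null subsequence by
Proposition~\ref{null}, a contradiction.

(ii) Let $M$ be an infinite-codimensional subspace of~$E$ and let
$L=M^\perp$. By Corollary~\ref{split}, it suffices to find a non-compact
operator $U\colon E\to\ell_2$ that vanishes on~$M$.

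Assume first that $q|_L$ is not strictly singular. By
Theorem~\ref{structure}(iii), $L$ contains a copy of an infinite-dimensional
subspace of $c_0(\B,\ell_2)$. Such a subspace contains $\ell_2$ if some
coordinate map is not strictly singular on it, and otherwise it contains~$c_0$
by a gliding hump argument. The second case is excluded by
Theorem~\ref{structure}(ii). So there is an embedding $T\colon\ell_2\to L$,
and $U=T^*|_E$ vanishes on~$M$ and is not compact, since $U^*=T$.

If $q|_L$ is strictly singular, Proposition~\ref{dense} gives a branch~$b$ and
$f_t\in L$, $t\in b^\circ$, with $\sum_t\|f_t-w_t\|<\infty$. Then
$$Ux=\sum_{t\in b^\circ}f_t(x)\,e_{\kappa(t)}
  =S_bx+\sum_{t\in b^\circ}(f_t-w_t)(x)\,e_{\kappa(t)}$$
vanishes on~$M$ and is a compact perturbation of~$S_b$. The operator $S_b$ is
not compact, as $S_bh_t=e_{\kappa(t)}$ and $\|h_t\|\leq C$ for
$t\in b^\circ$.

(iii) By the principle of small perturbations, it is enough to consider a
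subspace~$Z$ spanned by a normalised block sequence. By
Corollary~\ref{split}, we only need to show that some $S_b|_Z$ is not compact.
Assume that they all are, so that every weakly null block sequence in~$Z$ is
branch-null.

By Theorem~\ref{structure}(ii), $Z$ contains a normalised weakly null block
sequence. For each~$j$, Lemma~\ref{blocking}(ii) and Corollary~\ref{average}
then give finitely supported norm-one vectors $y\in Z$, arbitrarily far out,
with $m_j|y|_j\leq38$. So $Z$ contains a normalised $38$-flat sequence
$(y_k)$. After passing to a subsequence, $x_k=y_{2k}-y_{2k-1}$ is weakly null
by Theorem~\ref{structure}(ii), hence branch-null. It is also $76$-flat, and
it is matched with some sequence in~$W$ because $\|x_k\|\geq1$.

By Proposition~\ref{pairs}, for every $s\in\N$ there is an $(s,C/2)$-pair
$(w,x)$ with $x\in Z$. Lemma~\ref{rational} now produces a branch~$b$ along
which $\dist(h_t,Z)\to0$. As $S_bh_t=e_{\kappa(t)}$, the restriction $S_b|_Z$
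is not compact, a contradiction.
\end{proof}

\begin{Cor}\label{answer}
The separable space~$E$ is superprojective and subprojective, while its
predual~$W$ and its dual~$E^*$ are neither. In particular, {\upshape(A)} fails
for $X=E$ and {\upshape(B)} fails for $X=W$.
\end{Cor}

\begin{proof}
As $W\subseteq E^*$ is hereditarily indecomposable, everything follows from
Theorem~\ref{main} except that $E^*$ is not superprojective. By
Theorem~\ref{structure}(iii), $c_0$ is a quotient of~$E^*$. If $E^*$ were
superprojective, it would contain a copy of an infinite-dimensional quotient
of~$c_0$. Quotients of~$c_0$ embed into~$c_0$~\cite{JZ}, so $E^*$ would
contain~$c_0$, against Theorem~\ref{structure}(ii).
\end{proof}

\section{The obstruction to duality}

The hereditarily indecomposable space in Corollary~\ref{answer} cannot be
avoided. To see this we use three known results.
\begin{itemize}
\item A superprojective space contains no copy of~$\ell_1$
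\cite[Proposition~3.3]{GP-super}.
\item If $X$ contains no copy of~$\ell_1$, then every infinite-dimensional
subspace of~$X^*$ contains a normalised weak$^*$ null sequence
\cite[Theorem~1]{HJ}.
\item An infinite-dimensional space with no hereditarily indecomposable
subspace contains an unconditional basic sequence~\cite{gowers-dichotomy},
hence $c_0$, $\ell_1$ or an infinite-dimensional reflexive subspace
\cite[Theorem~1.c.12]{LT}.
\end{itemize}

\begin{Thm}\label{obstruction}
Let $X$ be a Banach space.
\begin{itemize}
\item[(i)] If $X$ is superprojective, then $X^*$ is subprojective if and only
if it has no hereditarily indecomposable subspace.
\item[(ii)] If $X^*$ is superprojective, then $X$ is subprojective if and only
if it has no hereditarily indecomposable subspace.
\end{itemize}
\end{Thm}

\begin{proof}
The direct implications were noted in the introduction. For the converses,
observe that, if $Y$ is superprojective, then every weak$^*$ closed
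infinite-dimensional subspace of~$Y^*$ contains an infinite-dimensional
subspace complemented in~$Y^*$, by taking annihilators.

(i) Let $M$ be an infinite-dimensional subspace of~$X^*$. As $X$ does not
contain~$\ell_1$, $M$ does not contain~$c_0$, so we can assume that $M$ is
reflexive or isomorphic to~$\ell_1$. In the first case, $M$ is weak$^*$
closed. In the second, $M$ contains a normalised weak$^*$ null sequence which,
by the Schur property and Rosenthal's $\ell_1$~theorem, has a subsequence
$(f_k)$ equivalent to the unit vector basis of~$\ell_1$. The conjugate of the
operator $X\to c_0$ given by $x\mapsto(f_k(x))$ is then an embedding, so its
range $[f_k]\subseteq M$ is weak$^*$ closed. In both cases the observation
applies with $Y=X$.

(ii) If $X$ contained $c_0$ or~$\ell_1$, then $X^*$ would have a quotient
containing~$\ell_1$, and so would contain~$\ell_1$ itself. Hence every
infinite-dimensional subspace of~$X$ contains an infinite-dimensional
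reflexive subspace~$M$, which is weak$^*$ closed in~$X^{**}$. By the
observation with $Y=X^*$, $M$ contains an infinite-dimensional subspace that
is complemented in~$X^{**}$, hence in~$X$.
\end{proof}

\end{document}
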